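\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\tw}{\widetilde{\omega}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{leftmargin=*,label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

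\begin{document}

\title[K\"ahler--Ricci flow out of conical singularities]{A Short Proof that Expanders Model the K\"ahler--Ricci Flow out of Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hallgren and Lavoyer proved that a compact K\"ahler space with isolated conical singularities, whose cones have smooth canonical models, is smoothed by a unique K\"ahler--Ricci flow with curvature at most $C/t$, and that expanding solitons describe this flow near the singular points. We give a short proof of their theorem. We glue the expanders to the initial metric in space-time and compare the flow with the resulting approximate solution by one global Aubin--Yau estimate. Uniqueness is proved directly, without their cohomological hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

On a closed manifold, every smooth metric is the initial value of a unique short-time Ricci flow \cite{Ham}. For singular initial data one has to ask again whether a flow exists, whether it is unique, and what it looks like near the singular set. When the singularities are isolated cones, the natural local model is an expanding soliton. Feldman, Ilmanen and Knopf \cite{FIK} gave self-similar examples of this behavior. Gianniotis and Schulze \cite{GS} realized it on compact spaces with positively curved cones, using the stability of the corresponding expanders.

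For the K\"ahler--Ricci flow
\[
\partial_t\omega=-\Ric(\omega),
\]
existence and uniqueness from very rough data are due to Song and Tian \cite{ST}; see also \cite{BG}. That theory does not describe the metric near the singularities. Conlon, Deruelle and Sun \cite{CD,CDS} determined which K\"ahler cones are smoothed by expanders. Chen, Hallgren and Lavoyer \cite{CHL} then proved that these expanders model the flow on a compact space, with no curvature or stability assumption, and applied this to the analytic minimal model program in \cite{CHL2}. For the related problem of initial potentials with logarithmic poles, see \cite{DGL}. The purpose of this paper is to give a much shorter proof of the main theorem of \cite{CHL}, whose setting we now recall.

\begin{definition}\label{def:space}
Let $Y$ be a compact analytic space such that $Y^\circ=Y\setminus\{y_1,\dots,y_Q\}$ is a complex manifold, and let $g_0$ be a K\"ahler metric on $Y^\circ$. We say that $(Y,g_0)$ has \emph{isolated conical singularities} modeled on the K\"ahler cones $(\cC_i,g_{\cC_i})$ if the points $y_i$ have disjoint neighborhoods biholomorphic to $\{r<r_0\}\subset\cC_i$, with $y_i$ corresponding to the vertex, in which
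\begin{equation}\label{eq:u}
\omega_0=\omega_{\cC_i}+\ddbar u_i,\qquad
\lim_{r\to0}\,r^{k-2}\,|(\nabla^{g_{\cC_i}})^ku_i|_{g_{\cC_i}}=0\quad\text{for all }k\ge0 .
\end{equation}
Here $r$ is the distance to the vertex and $u_i$ is smooth on $\{0<r<r_0\}$.
\end{definition}

\begin{mtheorem}[cf. {\cite[Theorem A]{CHL}}]\label{thm:main}
Suppose that $(Y,g_0)$ has isolated conical singularities and that each cone $\cC_i$ has a smooth canonical model. Let $(E_i,g_{E_i}(t))_{t>0}$ be the self-similar flow of the unique asymptotically conical K\"ahler--Ricci expander with cone $(\cC_i,g_{\cC_i})$. Then there are a resolution $\pi:M\to Y$, with $M$ compact K\"ahler, and a smooth K\"ahler--Ricci flow $(g(t))_{t\in(0,T]}$ on $M$ with the following properties.
\begin{enumerate}
\item\label{A1} As $t\to0$, the spaces $(M,d_{g(t)})$ converge in the Gromov--Hausdorff sense to the metric completion of $(Y^\circ,g_0)$.
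\item\label{A2} As $t\to0$, we have $\pi_*g(t)\to g_0$ in $C^\infty_{\loc}(Y^\circ)$ and $[\omega(t)]\to\pi^*[\omega_0]$.
\item\label{A3} There is a constant $C$ with $|\Rm(g(t))|_{g(t)}\le C/t$ on $M\times(0,T]$.
\item\label{A4} For each $p\in\pi^{-1}(y_i)$ there is $q\in E_i$ such that, as $\tau\to0$, the flows $(M,\tau^{-1}g(\tau t),p)$ converge to $(E_i,g_{E_i}(t),q)_{t>0}$ in the smooth pointed Cheeger--Gromov sense.
\item\label{A5} Let $\widetilde\pi:\widetilde M\to Y$ be a modification with $\widetilde M$ a compact K\"ahler manifold. Let $(\widetilde g(t))_{t\in(0,T]}$ be a K\"ahler--Ricci flow on $\widetilde M$ with scalar curvature at most $\widetilde C/t$, such that $\widetilde\pi_*\widetilde g(t)\to g_0$ in $C^\infty_{\loc}(Y^\circ)$ as $t\to0$. Then $g(t)=H^*\widetilde g(t)$ for all $t\in(0,T]$, where $H:M\to\widetilde M$ is a biholomorphism with $\widetilde\pi\circ H=\pi$.
\end{enumerate}
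\end{mtheorem}

\begin{remark}
Part \ref{A5} is slightly stronger than its counterpart in \cite{CHL}, which also assumes that $[\tw(t)]\to\widetilde\pi^*[\omega_0]$. As in \cite{CHL}, the convergence in \ref{A4} is realized by biholomorphisms and holds for potentials; see Proposition \ref{prop:tangent}.
\end{remark}

\noindent\textbf{Overview.}
In \cite{CHL} the expander is glued into the initial metric at a small scale, and the ensuing flow is compared with the expander on a neighborhood of the singular point. This is a boundary value problem with a drift term. Its boundary data are controlled by pseudolocality. The drift is handled by a chain of estimates for a perturbed soliton potential and by a specially built barrier, after which a $C^2$-estimate and estimates for the Ricci--DeTurck flow are applied.

We instead glue at all times at once. In Section \ref{sec:approx} we write down one family of metrics $\ho(t)$ on $M$ whose curvature is $O(1/t)$ and which solves the flow, at the level of potentials, up to an error $o(1)$. In Section \ref{sec:estimates} we use this family as the reference metric. There is then no boundary and no drift. The maximum principle shows at once that the relative potential $\varphi$ is $o(t)$, and the bounded function $\varphi/t$ is exactly what the Aubin--Yau estimate needs in order to absorb curvature of size $1/t$. In Section \ref{sec:proof} we deduce \ref{A1}--\ref{A4} by scaling and compactness. We prove \ref{A5} by a maximum principle on $Y^\circ$, which produces the biholomorphism $H$ as well. In particular we use neither the uniqueness of canonical models nor the theory of weak flows.

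Several ingredients are borrowed. The two pieces that we glue, and their potentials, are those of \cite{CHL}, where the Ricci correction is credited to \cite{CD}. The estimate of Section \ref{sec:estimates} is the classical one of Aubin, Yau and Cao \cite{Aub,Yau,Cao}, with a moving reference metric as in \cite{Tsu,TZ}. The logarithmic barrier in the uniqueness proof is Tsuji's trick \cite{Tsu}, used for the same purpose in \cite{ST}. Apart from the existence of the expanders, which is needed to state Theorem \ref{thm:main}, we quote only standard results.

\section{Preliminaries}

\subsection{Conventions and standard facts}
The complex dimension is $n$. The manifolds $Y^\circ$ and $\widetilde M$ and the links of the cones are connected, and the links are compact. We write $\Delta_\omega=\tr_\omega\ddbar$ and $R=\tr_\omega\Ric(\omega)$. For a volume form $\Omega$ we put $\Ric(\Omega)=-\ddbar\log\Omega$. Constants $C$ may change from line to line.

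The Aubin--Yau inequality \cite{Aub,Yau} states that any two K\"ahler metrics satisfy
\begin{equation}\label{eq:AY}
\Delta_\omega\log\tr_{\ho}\omega\ \ge\ -\frac{\tr_{\ho}\Ric(\omega)}{\tr_{\ho}\omega}-C(n)\,|\Rm(\widehat g)|_{\widehat g}\,\tr_\omega\ho .
\end{equation}
We also use the local higher order estimates for the flow.

\begin{theorem}[{\cite[Corollary 1.2]{ShW}; see also \cite[Theorem 2.2]{CLT}}]\label{thm:local}
Let $B'\Subset B\subset\C^n$ be balls, let $b\le1$, and let $(\omega(t))_{t\in[0,b]}$ be a smooth K\"ahler--Ricci flow on $B$ with $N^{-1}\omega_{\C^n}\le\omega(t)\le N\omega_{\C^n}$. Then $\|\omega(b)\|_{C^k(B')}$ is bounded in terms of $k,N,B,B'$ and either one of the following:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item a positive lower bound for $b$;
\item upper bounds for the norms $\|\omega(0)\|_{C^m(B)}$, $m\ge0$.
\end{enumerate}
\end{theorem}

Bounds on time derivatives then follow from the equation. Finally, a plurisubharmonic function on the complement of a proper analytic subset $Z$ of a complex manifold has a plurisubharmonic extension across $Z$ if it is locally bounded above near $Z$, or if $Z$ has codimension at least two \cite{GR}.

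\subsection{K\"ahler cones and their expanders}
On a K\"ahler cone we have $\omega_\cC=\frac12\ddbar r^2$ and
\begin{equation}\label{eq:logr}
\ddbar\log r=r^{-2}\bigl(\omega_\cC-2\sqrt{-1}\,\partial r\wedge\bar\partial r\bigr)\ge0 .
\end{equation}
A \emph{smooth canonical model} of $\cC$ is a resolution $E\to\cC$ which is an isomorphism away from the vertex and for which $K_E$ is relatively ample.

\begin{theorem}[{\cite[Corollary B]{CDS}}]\label{thm:CDS}
Let $E$ be the smooth canonical model of a K\"ahler cone $(\cC,g_\cC)$. Then $E$ carries a complete K\"ahler metric $g_E$ and a real holomorphic vector field $X=\nabla^{g_E}f$ lifting $r\partial_r$ such that $\Ric(g_E)+g_E=\frac12\mathcal L_Xg_E$ and
\[
|(\nabla^{g_\cC})^k(g_E-g_\cC)|_{g_\cC}\le C_kr^{-2-k}\quad\text{on }\{r\ge1\},\text{ for all }k\ge0 .
\]
Up to biholomorphism, this is the only complete expanding gradient K\"ahler--Ricci soliton with asymptotic cone $(\cC,g_\cC)$ whose curvature decays quadratically with all derivatives.
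\end{theorem}

To treat all singular points together, we let $\cC$ and $E$ be the disjoint unions of the $\cC_i$ and of the $E_i$. The function $r$ is continuous and proper on $E$, and we put $D=\{r=0\}$. Let $\delta_\lambda:E\to E$ be the flow of $X$ at time $\log\lambda$, so that $r\circ\delta_\lambda=\lambda r$. The self-similar K\"ahler--Ricci flow is $\omega_E(t)=t\,\delta_{1/\sqrt t}^*\,\omega_E$, and it satisfies
\begin{equation}\label{eq:AC}
|(\nabla^{g_\cC})^k(g_E(t)-g_\cC)|_{g_\cC}\le C_k\,t\,r^{-2-k}\quad\text{on }\{r\ge\sqrt t\}.
\end{equation}
By \eqref{eq:AC} and the flow equation, setting $\omega_E(0)=\omega_\cC$ makes this flow smooth on the space-time
\[
\cE=\bigl(E\times[0,\infty)\bigr)\setminus\bigl(D\times\{0\}\bigr).
\]
From now on $\omega_E$ denotes the flow. For a time-dependent form or potential $\alpha$ we define the parabolic rescaling
\[
(S_\lambda\alpha)(t)=\lambda^{-2}\,\delta_\lambda^*\,\alpha(\lambda^2t),\qquad\text{so that}\qquad S_\lambda\omega_E=\omega_E .
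\]
Let $\rho=\sqrt{r^2+t}$. The set $\Sigma=\{\rho=1\}\subset\cE$ is compact, and $P_\lambda(x,t)=(\delta_\lambda x,\lambda^2t)$ maps it onto $\{\rho=\lambda\}$. Hence convergence of $S_\lambda\alpha$ in $C^\infty_{\loc}(\cE)$ as $\lambda\to0$ gives scale-invariant estimates for $\alpha$ wherever $\rho$ is small.

\section{The approximate solution}\label{sec:approx}

After multiplying $g_0$ by a constant and composing the cone charts with dilations, we may assume that $r_0=3$. Let $\pi:M\to Y$ be the resolution obtained by replacing $\{r<3\}\subset\cC$ with $\{r<3\}\subset E$. We identify $M\setminus D$ with $Y^\circ$, extend $r$ to $M$ by the constant $3$, and put
\[
\cM=\bigl(M\times[0,1]\bigr)\setminus\bigl(D\times\{0\}\bigr).
\]
On $\{0<r<3\}$, let $u$ be given by the functions $u_i$, and let
\[
v=\log\frac{\omega_0^n}{\omega_\cC^n},\qquad w(t)=\int_0^t\log\frac{\omega_E(\sigma)^n}{\omega_\cC^n}\,d\sigma .
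\]
Integrating the flow equation gives $\omega_E(t)=\omega_\cC-t\Ric(\omega_\cC)+\ddbar w$. Therefore
\begin{equation}\label{eq:outer}
\omega_0-t\Ric(\omega_0)=\omega_E(t)+\ddbar(u+tv-w),\qquad \omega_0^n=e^{\partial_t(u+tv-w)}\,\omega_E(t)^n .
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The function $\chi(r/\sqrt t)$, taken to be $1$ at $t=0$, is smooth on $\cE$. On $\cM\cap\{r<3\}$ we define
\begin{equation}\label{eq:glue}
\psi=\chi\Bigl(\frac r{\sqrt t}\Bigr)(u+tv)-\chi(r)\,w,\qquad
\ho=\omega_E+\ddbar\psi,\qquad \Omega=e^{\partial_t\psi}\,\omega_E^n .
\end{equation}
Both cutoffs equal $1$ where $r\ge2$. By \eqref{eq:outer} we can therefore extend $\ho$ by $\omega_0-t\Ric(\omega_0)$ and $\Omega$ by $\omega_0^n$. This gives closed $(1,1)$-forms $\ho(t)$ and volume forms $\Omega(t)$ which are smooth on all of $\cM$. Directly from the definitions, and since $w=\partial_tw=0$ at $t=0$,
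\begin{equation}\label{eq:approx}
\partial_t\ho=-\Ric(\Omega),\qquad \ho(0)=\omega_0,\qquad\Omega(0)=\omega_0^n .
\end{equation}
Thus $\ho$ would be a K\"ahler--Ricci flow if $h:=\log(\ho^n/\Omega)$ were zero.

\begin{lemma}\label{lem:psi}
As $\lambda\to0$, we have $S_\lambda\psi\to0$ in $C^\infty_{\loc}(\cE)$.
\end{lemma}

\begin{proof}
Hypothesis \eqref{eq:u} says that $u_\lambda:=\lambda^{-2}\delta_\lambda^*u\to0$ in $C^\infty_{\loc}(E\setminus D)$. On a compact subset of $\cE$ we have $\chi(\lambda r)=0$ for small $\lambda$, and then
\[
S_\lambda\psi=\chi\Bigl(\frac r{\sqrt t}\Bigr)\Bigl(u_\lambda+t\log\frac{(\omega_\cC+\ddbar u_\lambda)^n}{\omega_\cC^n}\Bigr).
\]
The first factor does not depend on $\lambda$, and $r\ge\rho/\sqrt2$ on its support.
\end{proof}

\begin{prop}\label{prop:approx}
There are $T\in(0,1]$ and $K<\infty$ such that, for $0<t\le T$, the form $\ho(t)$ is a K\"ahler metric on $M$ and
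\begin{equation}\label{eq:K}
|\Rm(\widehat g)|_{\widehat g}+|\partial_t\ho|_{\widehat g}\le\frac Kt,\qquad |h|\le K .
\end{equation}
Moreover, $\varepsilon(t):=\sup_{M\times(0,t]}|h|$ tends to $0$ as $t\to0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:psi}, as $\lambda\to0$,
\[
S_\lambda\ho=\omega_E+\ddbar S_\lambda\psi\to\omega_E,\qquad
h\circ P_\lambda=\log\frac{(S_\lambda\ho)^n}{\omega_E^n}-\partial_tS_\lambda\psi\to0
\]
smoothly near $\Sigma$. So where $\rho$ is small, $\ho$ is positive and $|\Rm(\widehat g)|+|\partial_t\ho|\le C\rho^{-2}\le C/t$. Also $h\to0$ uniformly as $\rho\to0$. On the other hand, for each $a>0$ the set $\{\rho\ge a\}\subset\cM$ is compact. There $\ho$ and $\Omega$ are smooth, with $\ho=\omega_0>0$ and $h=0$ at $t=0$. All the claims follow.
\end{proof}

\section{Uniform estimates}\label{sec:estimates}

The following is the only a priori estimate that we have to prove. Its proof uses nothing about $\ho$ except \eqref{eq:K} and the equation $\partial_t\ho=-\Ric(\Omega)$.

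\begin{theorem}\label{thm:estimate}
For each $s\in(0,T)$, the K\"ahler--Ricci flow $\omega_s(t)$ with $\omega_s(s)=\ho(s)$ exists on $M\times[s,T]$. It has the form $\omega_s=\ho+\ddbar\varphi_s$, where $\partial_t\varphi_s=\log(\omega_s^n/\Omega)$, and
\begin{equation}\label{eq:main}
|\varphi_s|\le t\,\varepsilon(t),\qquad C^{-1}\ho\le\omega_s\le C\ho ,
\end{equation}
with $C$ depending only on $n$ and $K$.
\end{theorem}

\begin{proof}
We drop the index $s$. It suffices to prove \eqref{eq:main} on every interval $[s,T']\subset[s,T]$ on which the flow exists. Indeed, Theorem \ref{thm:local} then bounds all derivatives of $\omega$ independently of $T'$, so the flow reaches time $T$.

Put $\varphi(t)=\int_s^t\log(\omega^n/\Omega)\,d\sigma$ and $F=\log(\omega^n/\ho^n)$. The forms $\omega$ and $\ho+\ddbar\varphi$ agree at time $s$ and have the same time derivative, so they are equal. Moreover
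\[
\partial_t\varphi=F+h,\qquad\varphi(s)=0 .
\]
We have $F\le0$ at a spatial maximum of $\varphi$ and $F\ge0$ at a spatial minimum. The maximum principle gives $|\varphi|\le t\,\varepsilon(t)\le Kt$.

Let $\Box=\partial_t-\Delta_\omega$. From \eqref{eq:AY} and $\partial_t\tr_{\ho}\omega=-\tr_{\ho}\Ric(\omega)-\langle\partial_t\ho,\omega\rangle_{\ho}$ we get
\[
\Box\log\tr_{\ho}\omega\le C(n)\bigl(|\partial_t\ho|_{\widehat g}+|\Rm(\widehat g)|_{\widehat g}\tr_\omega\ho\bigr).
\]
Since $\partial_tF=-R-\tr_{\ho}\partial_t\ho$ and $\Delta_\omega F=-R+\tr_\omega\Ric(\ho)$, we also have
\[
\Box(-F)=\tr_{\ho}\partial_t\ho+\tr_\omega\Ric(\ho).
\]
Let $L$ be either $\log\tr_{\ho}\omega$ or $-F$. By \eqref{eq:K} there is $A=A(n,K)>1$ such that, in both cases,
\[
t\,\Box L\le(A-1)(1+\tr_\omega\ho).
\]
On the other hand, $\Delta_\omega\varphi=n-\tr_\omega\ho$, and so
\[
t\,\Box\frac\varphi t=F+h-\frac\varphi t-n+\tr_\omega\ho\ \ge\ F+\tr_\omega\ho-n-2K .
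\]
If $\mu_1,\dots,\mu_n$ are the eigenvalues of $\omega$ with respect to $\ho$, it follows that
\begin{equation}\label{eq:key}
t\,\Box\Bigl(L-A\frac\varphi t\Bigr)\le C-\tr_\omega\ho-AF=C-\sum_{j=1}^n\Bigl(\frac1{\mu_j}+A\log\mu_j\Bigr).
\end{equation}

Consider a maximum point of $L-A\varphi/t$ on $M\times[s,T']$. If it lies at time $s$, then all $\mu_j$ equal $1$ there. Otherwise the left side of \eqref{eq:key} is nonnegative there. The function $\mu^{-1}+A\log\mu$ is bounded below and tends to $+\infty$ at both ends of $(0,\infty)$, so $C^{-1}\le\mu_j\le C$ at that point. As $|\varphi/t|\le K$, in either case $L\le C$ everywhere. The two choices of $L$ give $\sum_j\mu_j\le C$ and $\prod_j\mu_j\ge C^{-1}$, which proves \eqref{eq:main}.
\end{proof}

\begin{remark}
In the time variable $\log t$, the function $\varphi/t$ has derivative $F+h-\varphi/t$. This is the equation of \cite{Cao} for negative first Chern class, with reference metrics $\ho/t$ of bounded curvature. The favorable sign of its last term explains why no stability assumption on the expander is needed.
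\end{remark}

\section{The flow out of the singular space: Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Passing to the limit}
By \eqref{eq:main} and Theorem \ref{thm:local}(a), all derivatives of $\omega_s$ are bounded on compact subsets of $M\times(0,T]$, uniformly as $s\to0$. The same then holds for $\varphi_s$, by \eqref{eq:main}, the formula for $\partial_t\varphi_s$, and elliptic estimates for $\Delta_{\ho}\varphi_s=\tr_{\ho}\omega_s-n$. Along a sequence $s\to0$ we obtain a smooth K\"ahler--Ricci flow $\omega$ on $M\times(0,T]$ with
\begin{equation}\label{eq:limit}
\omega=\ho+\ddbar\varphi,\qquad|\varphi|\le t\,\varepsilon(t),\qquad C^{-1}\ho\le\omega\le C\ho .
\end{equation}

Let $U\Subset Y^\circ$. Near $\overline U$ the metrics $\ho(t)$, $0\le t\le T$, are uniformly equivalent to $\omega_0$ and bounded in every $C^m$. By Theorem \ref{thm:local}(b), all derivatives of $\omega_s$ are bounded on $U\times[s,T]$ independently of $s$. In particular $|\omega_s(t)-\ho(s)|\le C_U\,t$ on $U$. Hence $\omega$ extends smoothly to $Y^\circ\times[0,T]$ with $\omega(0)=\omega_0$. This is the first half of \ref{A2}.

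\subsection{The tangent flow and the curvature bound}
On $\{r<3\}$ we have $\omega=\omega_E+\ddbar(\psi+\varphi)$, where we set $\varphi(0)=0$.

\begin{prop}\label{prop:tangent}
As $\lambda\to0$, we have $S_\lambda\omega\to\omega_E$ in $C^\infty_{\loc}(\cE)$. Consequently, for every $k\ge0$,
\begin{equation}\label{eq:weighted}
\sup_{M\times(0,T]}\rho^{2+k}|(\nabla^g)^k\Rm(g)|_g<\infty,\qquad
\lim_{\rho\to0}\rho^{k-2}|(\nabla^{g_E(t)})^k(\psi+\varphi)|_{g_E(t)}=0 .
\end{equation}
\end{prop}

\begin{proof}
The $S_\lambda\omega$ are K\"ahler--Ricci flows on domains exhausting $\cE$. By \eqref{eq:limit} and Lemma \ref{lem:psi}, on each compact subset of $\cE$ they are uniformly equivalent to $\omega_E$ for small $\lambda$. Their initial values $\omega_\cC+\ddbar u_\lambda$ converge in $C^\infty_{\loc}(E\setminus D)$. By Theorem \ref{thm:local} they are therefore bounded in $C^\infty_{\loc}(\cE)$. Now
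\[
S_\lambda\omega-\omega_E=\ddbar S_\lambda(\psi+\varphi),
\]
and $S_\lambda(\psi+\varphi)\to0$ locally uniformly, by Lemma \ref{lem:psi} and because $|S_\lambda\varphi|\le t\,\varepsilon(\lambda^2t)$. So every subsequential limit of $S_\lambda\omega$ is $\omega_E$, which proves the convergence.

Taking the trace of the last identity and applying interior elliptic estimates on time slices, we see that all spatial derivatives of $S_\lambda(\psi+\varphi)$ tend to zero locally uniformly on $\cE$. Restricting to $\Sigma$ gives the second assertion of \eqref{eq:weighted}, and gives the first on some set $\{\rho\le a\}$. On the compact set $\{\rho\ge a,\ t\le T\}\subset\cM$ the flow is smooth.
\end{proof}

Since $\rho^2\ge t$, this proves \ref{A3}. With $\lambda=\sqrt\tau$, the proposition also says that the holomorphic embeddings $\delta_\lambda:E_i\cap\{r<3/\lambda\}\to M$ pull $\tau^{-1}g(\tau t)$ back to flows converging to $g_{E_i}(t)$. To prove \ref{A4} it remains to show that the base points $\delta_\lambda^{-1}(p)$ converge as $\lambda\to0$.

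The curve $\gamma(\sigma)=\delta_{e^\sigma}(p)$ is a gradient line of $f$ in the compact set $D$. We may assume that it is not constant, so that $f\circ\gamma$ increases strictly to a limit $c$ as $\sigma\to\infty$. Since $J\nabla f$ is a Killing field, $f$ is a Morse--Bott function \cite{Fra}. Its critical set lies in $D$, so it has finitely many critical values. It follows that $|f-c|\le C|\nabla f|^2$ at all points of $D$ where $f$ is close to $c$. For large $\sigma$ we get
\[
-\frac d{d\sigma}\sqrt{c-f(\gamma)}=\frac{|\nabla f|^2}{2\sqrt{c-f}}\ge C^{-1}|\dot\gamma| .
\]
Thus $\gamma|_{[0,\infty)}$ has finite length and converges to a point $q\in E_i$. This proves \ref{A4}.

\subsection{Convergence of the classes and of the distances}
The next observation is also used in \cite[Section 5.4]{CHL}.

\begin{lemma}\label{lem:volume}
If a K\"ahler--Ricci flow $(\omega(t))_{t\in(0,T]}$ on a compact manifold satisfies $R\le C/t$, then
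\[
\Bigl|\log\frac{\omega(t)^n}{\omega(T)^n}\Bigr|\le\max\{C,n\}\log\frac Tt .
\]
\end{lemma}

\begin{proof}
The maximum principle applied to $(\partial_t-\Delta_\omega)R\ge R^2/n$ gives $R\ge-n/t$. Now integrate $\partial_t\log\omega^n=-R$ from $t$ to $T$.
\end{proof}

The class $\pi^*[\omega_0]$ is that of the closed current $\pi^*\omega_0$, which equals $\omega_0$ on $M\setminus D$ and has the continuous potential $\frac12r^2+u$ near $D$. The flow equation gives
\[
\omega(t)=\omega(T)+(T-t)\Ric(\omega(T))-\ddbar\int_t^T\log\frac{\omega(\sigma)^n}{\omega(T)^n}\,d\sigma .
\]
By \ref{A3} and Lemma \ref{lem:volume}, the integral converges uniformly on $M$ as $t\to0$. So $\omega(t)$ converges to a current with continuous local potentials, which equals $\omega_0$ off $D$. These potentials differ from those of $\pi^*\omega_0$ by continuous functions that are pluriharmonic off $D$, and hence pluriharmonic. Therefore $\omega(t)\to\pi^*\omega_0$ as currents, which completes \ref{A2}.

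For \ref{A1} we argue in the usual way; compare \cite[Section 5]{GS}. For $t\ge0$ let $d_t$ be the length distance of $(Y^\circ,g(t))$. Since $D$ has real codimension at least two, for $t>0$ the completion of $(Y^\circ,d_t)$ is $(M,d_{g(t)})$. It therefore suffices to show that $d_t\to d_0$ uniformly on $Y^\circ\times Y^\circ$.

Let $N_i(a)=E_i\cap\{r\le a\}$. We claim that for small $a$ and $0\le t\le a^2$, the $d_t$-diameter of $N_i(a)\setminus D$ is at most $Ca$. By Proposition \ref{prop:tangent} we have $g(t)\le2g_E(t)$ on this set, so we may measure lengths with $g_E(t)$. For $t=0$ the claim is then clear. For $t>0$, by \eqref{eq:AC}, each point is joined to $N_i(\sqrt t)$ by a radial segment of length at most $Ca$. The set $N_i(\sqrt t)$ is a copy of the compact connected manifold with boundary $(N_i(1),g_E(1))$ with lengths scaled by $\sqrt t$. This proves the claim.

Fix a small $a>0$. By \ref{A2}, for small $t$ the $g(t)$-length and the $g_0$-length of any curve in $\{r\ge a\}$ agree up to a factor $1+a$. Given a curve in $Y^\circ$, follow it until it first meets some $N_i(a)$, jump to its last point in that set, and continue in the same way. There are at most $Q$ jumps, so
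\[
d_t\le(1+a)d_0+CQa,\qquad d_0\le(1+a)d_t+CQa .
\]
The second inequality shows that $d_0$ is bounded. As $a$ is arbitrary, $d_t\to d_0$ uniformly. This proves \ref{A1}.

\subsection{Uniqueness}
Let $\widetilde\pi$ and $\tw$ be as in \ref{A5}. Over $Y^\circ$, the K\"ahler form $\tw(t)$ agrees with the pullback of the smooth form $\widetilde\pi_*\tw(t)$ on a dense set, and hence everywhere. So the modification $\widetilde\pi$ has injective differential over $Y^\circ$, and is an isomorphism there. We may thus regard both flows as smooth flows on $Y^\circ\times[0,T]$ starting from $\omega_0$. By \ref{A2} and \ref{A3} they satisfy the same hypotheses, and their roles below can be exchanged. On $Y^\circ\times[0,T]$ define
\[
\phi(t)=\int_0^t\log\frac{\tw(\sigma)^n}{\omega(\sigma)^n}\,d\sigma,\qquad\text{so that}\qquad\tw=\omega+\ddbar\phi .
\]

\emph{Step 1: $\phi$ is bounded above.}
Let $G=\log(\tw(T)^n/\omega(T)^n)$. Lemma \ref{lem:volume}, applied to both flows, gives
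\begin{equation}\label{eq:G}
|\phi(t)-tG|\le C\quad\text{on }Y^\circ\times[0,T].
\end{equation}
The bimeromorphic map $H=\widetilde\pi^{-1}\circ\pi$ is holomorphic outside an analytic set $I\subset D$ of codimension at least two in $M$ \cite{Rem}. The function $e^G=H^*\tw(T)^n/\omega(T)^n$ is smooth on $M\setminus I$. By \eqref{eq:G}, $\phi(T)$ is therefore locally bounded above near each point of $D\setminus I$. It is also $\omega(T)$-plurisubharmonic on $M\setminus D$. Hence it extends as an $\omega(T)$-plurisubharmonic function, first across $D\setminus I$ and then across $I$. Since $M$ is compact, $\phi(T)$ is bounded above. By \eqref{eq:G} so is $G$, and then so is $\phi$.

\emph{Step 2: $\phi\le0$.}
Let $\ell=(1-\chi(r))\log(r/2)$. This function is smooth and nonpositive on $Y^\circ$, and tends to $-\infty$ as $r\to0$. By \eqref{eq:logr} it is plurisubharmonic outside the compact set $\{1\le r\le2\}$. So there is $C_0>0$ with $\ddbar\ell\ge-C_0\,\tw(t)$ for all $t\in[0,T]$.

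Let $\eta>0$, and let $\kappa\in(0,1/C_0)$ be so small that $-n\log(1-C_0\kappa)<\eta$. By Step 1, the function $\phi+\kappa\ell-\eta t$ attains its maximum on $Y^\circ\times[0,T]$. Suppose that this happens at a positive time. At that point
\[
0\ge\ddbar(\phi+\kappa\ell)\ge(1-C_0\kappa)\,\tw-\omega,
\]
and hence
\[
\eta\le\partial_t\phi=\log\frac{\tw^n}{\omega^n}\le-n\log(1-C_0\kappa)<\eta,
\]
a contradiction. So the maximum is attained at $t=0$, and $\phi+\kappa\ell\le\eta t$. Letting $\kappa\to0$ and then $\eta\to0$ gives $\phi\le0$.

\emph{Step 3: conclusion.}
Exchanging the two flows gives $\phi\ge0$. Thus $H^*\tw(t)=\omega(t)$ on $M\setminus D$ for all $t$. In particular $H$ is an isometry between the complements of proper analytic subsets of $(M,g(T))$ and $(\widetilde M,\widetilde g(T))$. It extends to a homeomorphism between their metric completions, which are $M$ and $\widetilde M$. By the Riemann extension theorem, this homeomorphism and its inverse are holomorphic. The identities $\widetilde\pi\circ H=\pi$ and $H^*\widetilde g(t)=g(t)$ extend to $M$ by continuity. This proves \ref{A5} and completes the proof of Theorem \ref{thm:main}. \qed

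\end{document}
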